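\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem*{lemI}{Lemma I}
\newtheorem*{lemII}{Lemma II}
\newtheorem*{lemIII}{Lemma III}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\om}{\omega}
\newcommand{\la}{\lambda}
\newcommand{\G}{\Gamma}
\newcommand{\eps}{\varepsilon}

\title{\bf High-density hard-core model on $\Z^2$: columnar order under sliding and a phase transition for every exclusion distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the hard-core model on $\Z^2$ has several Gibbs measures at large fugacity for every Euclidean exclusion distance $D>1$. Mazel, Stuhl and Suhov proved this in the absence of sliding, and Hadas and Peled settled one of the $39$ sliding cases. For each sliding $D$ we construct mutually singular Gibbs measures with columnar order, and we find the leading correction to the close-packing pressure. The proof uses neither reflection positivity nor cluster expansions. It combines a counting inequality, a free-fermion estimate and an entropy bound for domains of arbitrary shape.
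\end{abstract}

\section{The hard-core model on $\Z^2$. Gibbs measures}

\subsection{Introduction. A summary of the results}

Consider non-overlapping disks of diameter $D$ centered at sites of $\Z^2$, each carrying a weight $u$. Dobrushin \cite{Do} showed that for $D=\sqrt2$ and large $u$ the Gibbs measure is not unique. Mazel, Stuhl and Suhov \cite[Theorems 1, 2]{MSS} extended this, by Pirogov--Sinai theory, to every $D>1$ without \emph{sliding}. Under sliding, whole lines of particles in a densest packing can be shifted at no cost. There are then infinitely many periodic ground states, and the usual Peierls condition fails. The $39$ instances of sliding were listed in \cite{MSS} and confirmed by Krachun \cite{K}.

In the physics literature sliding is associated with columnar order; see \cite{NR,RD} and the survey \cite{MSS2}. Hadas and Peled \cite{HP} proved columnar order for $D=2$ and classified the periodic Gibbs measures in that case. They use reflection positivity, which is not available for larger particles (cf.\ \cite{He}). The other $38$ cases are stated as open in \cite{MSS}. Our results are as follows.

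\begin{description}
\item[(i)] For every $D>1$ the Gibbs measure is not unique at large fugacity.
\item[(ii)] For every sliding $D$ there are Gibbs measures in which nearly all particles lie on a family of parallel lines, and which are shift-invariant along these lines.
\item[(iii)] We find the first correction to the pressure. For $D^2\le18$ it comes from independent one-dimensional gases, and for $D^2\ge20$ from free fermions.
\end{description}

We do not prove that these measures are extreme, or that they generate all periodic Gibbs measures.

Section 2 states the results. Section 3 identifies the cheapest defects. Its area bookkeeping follows \cite[Section 3.1]{MSS}, and the use of non-crossing sticks and of a long mesoscopic scale follows \cite{HP}. Section 4 proves a Peierls bound relative to the free energy of a fluctuating phase, in the spirit of the restricted ensembles of \cite{BKL}. Section 5 bounds the partition function of a single phase. Section 6 completes the proof; its treatment of large and small contours is reminiscent of \cite{Z}.

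\subsection{Hard-core Gibbs measures}

A \emph{configuration} is a set $\om\subset\Z^2$ of particles at mutual distances $\ge D$. We may assume that $D^2$ is a sum of two squares. Under a Gibbs measure, the conditional law in a finite set $V$ is proportional to $u^{|\om\cap V|}$.

We use the variational principle \cite{Ru} for periodic, site-dependent fugacities. The pressure is the maximum of mean entropy minus mean energy over measures with the same periods. The maximizers (\emph{equilibrium states}) are Gibbs measures, and one-sided derivatives of the pressure are attained by ergodic equilibrium states.

Constants $C,c>0$ depend only on $D$ and may change from line to line. Unless a volume is indicated, $o(\cdot)$ refers to $u\to\infty$. We write $B(z,\rho)$ for a Euclidean ball.

\section{Sliding. Main results}

\subsection{Two classes of sliding}

Let $\Delta(T)$ be twice the area of a triangle $T$. An \emph{M-triangle} minimizes $\Delta$ among non-obtuse lattice triangles with sides $\ge D$. The minimum is denoted by $S$; clearly $S\le D^2$. By \cite[Lemma 3.3]{MSS},
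\begin{equation}\label{tri}
\Delta(T)\ge S\quad\text{for lattice triangles with sides $\ge D$ and angles $\le120^\circ$.}
\end{equation}
Sliding means that two M-triangles share a base and have distinct apexes on the same side of it.

To each sliding $D$ we attach a vector $e$, called a \emph{step}, and integers $k$ and $a=S/k$. The direction of $e$ is called vertical. The coordinates $X(v)=\det(v,e)$ and $Y(v)=v\cdot e/|e|^2$ preserve area. For $e=(1,1)$, lattice points have $Y\in\Z+X/2$.

\medskip\noindent\textbf{Class S0} consists of $D^2=4,9$, with $e=(0,1)$ and $k=2,3$, and of $D^2=8,18$, with $e=(1,1)$ and $k=2,3$.

\medskip\noindent\textbf{Class S1} consists of the remaining sliding values, all of which have $D^2\ge20$. Here the base $ke$ carries M-triangles with exactly two apexes on a given side, $(X,Y)=(a,(k\pm1)/2)$.

For $D^2=20$ we take $e=(0,1)$, $k=5$, $a=4$. This is not the base printed in \cite{MSS}; the case is analyzed from scratch in Section 3.4. For $D^2>20$ we use the computer-assisted classification \cite[Theorem S, Table 2, Section 8]{MSS}: for each such $D$ all sliding pairs are congruent on $\Z^2$ to one pair of the above form.\footnote{Of the six apexes printed there for $D^2=72$, only two are at distance $\ge D$ from both ends of the base.} The $34$ entries satisfy
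\begin{equation}\label{tab}
e=(0,1),\ k/2<a<k\qquad\text{or}\qquad e=(1,1),\ k+1<a<2k,
\end{equation}
and $k\ge6$, except that $(k,a)=(4,7)$ for $D^2=29$.

In both classes $(k-1)|e|<D$. In Class S1 this follows from \eqref{tri}, applied to the base $(k-1)e$ and the apex $(a,(k-1)/2)$.

A \emph{label} is a family of lines $X\in j+a\Z$, $j\in\Z$, or its rotation by $90^\circ$. There are $2a$ labels, all related by lattice symmetries. The lines of a label are its \emph{columns}, whether vertical or horizontal.

\subsection{Main results}

\begin{theorem}\label{T1}
For every $D>1$ there is $u_*(D)<\infty$ such that for all $u\ge u_*(D)$ the hard-core model on $\Z^2$ has more than one Gibbs measure.
\end{theorem}

For $D\le1$ there is no interaction, so the range of $D$ is optimal.

\begin{theorem}\label{T2}
Let $D$ be sliding and $u\ge u_*(D)$. For each label $q$ there is a Gibbs measure $\mu_q$ that is invariant and ergodic under the group of all lattice shifts preserving $q$. Its particle density is $1/S-o(1)$, and the density of particles off the columns of $q$ is at most $(\log u)^{-1/2}$. The measures $\mu_q$ are mutually singular, so there are at least $2a$ extreme Gibbs measures.
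\end{theorem}

\begin{theorem}\label{T3}
For sliding $D$ the pressure per site is $S^{-1}\big(\log u+(f_0+o(1))u^{-1/k}\big)$, where $f_0=1$ in Class S0 and $f_0=1/\pi$ in Class S1.
\end{theorem}

From now on $D$ is sliding, $\ell=u^{1/k}$, $\la=\log u$ and $f=f_0/(S\ell)$.

\section{Perfect configurations and their cheapest defects}

\subsection{Kinks, sticks and surprises}

A \emph{$q$-configuration} has all its particles on the columns of $q$. Gaps within a column are at least $k$ steps long. A gap of $k+1$ steps is a \emph{kink}. Where all gaps equal $k$, each column has a phase modulo $k$.

In Class S0 the columns do not interact. A \emph{stick} is the line between two adjacent columns with different phases.

In Class S1 the particles of column $i$ sit at $Y\equiv ik/2+H_i \pmod k$, where the \emph{profile} $H$ satisfies $H_{i+1}-H_i=\pm\frac12$. A kink raises a local minimum of $H$ by $1$. Thus, as we move along the columns, the positive increments hop in one direction with exclusion. A \emph{stick} is a column at which $H$ has a local extremum.

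Let $x,y$ be horizontal and vertical Euclidean coordinates, and fix an irrational $\theta\in(1,1.01)$. We use two orders on $\Z^2$, by increasing and by decreasing $x+\theta y$. The \emph{past} of $z$ is the set of earlier sites.

\begin{lemI}
There are a constant $R$ and a shift-covariant energy $E_z(\om)\ge0$ of finite range with the following properties. Call $z$ a \emph{defect} if $E_z>0$, and call a configuration \emph{perfect} if it has no defects.

{\rm(a)} $E(V):=\sum_{z\in V}E_z=(|V|-S|\om\cap V|)/a+O(|\partial V|)$. In a $q$-configuration with gaps $k$ and $k+1$, each kink has energy $1$.

{\rm(b)} Away from defects, $\om$ consists of pieces of finitely many lattices separated by straight \emph{faults}. These are sticks or, for $D^2=20$, oblique \emph{slip lines}. Faults end or meet only at defects. If $B(z,C\rho)$ has no defects and $\rho\ge C$, then $\om$ agrees in $B(z,\rho)$ with a perfect configuration. Each perfect configuration is invariant under one of finitely many vectors. If it has a stick, it is a $q$-configuration for exactly one $q$.

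{\rm(c)} If $z$ is an $R$-sudden surprise, then $E(B(z,R))\ge1$.

{\rm(d)} Let $\rho\ge R$ and $E(B(z,C\rho))=1$. Suppose that $z$ is a $C\rho$-sudden surprise for one order and that $B(z,2R)$ contains one for the other order. Then in $B(z,\rho)$, $\om$ is a $q$-configuration with a single kink.
\end{lemI}

By (a), the weight $u^{|\om|}$ may be replaced by $\ell^{-E}$. The terms in (c) and (d) are defined using (b). Let perfect configurations $\sigma,\sigma'$, with periods $p,p'$ pointing into the past, agree on the past of $z$ within a fixed large radius $R_0$. Then
\[
\sigma(z)=\sigma'(z+p)=\sigma'(z+p+p')=\sigma(z+p+p')=\sigma(z+p')=\sigma'(z).
\]
So the past of $z$ in $B(z,R_0)$ \emph{predicts} the state of $z$; if this past has no perfect extension, we predict a vacancy. A site where the prediction fails is a \emph{surprise}. It is \emph{$\rho$-sudden} if its past in $B(z,\rho)$ has a perfect extension. By (b), a surprise is at bounded distance from a defect, and we take $R$ much larger than this distance.

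To prove (c) and (d) we may assume $E(B(z,R))\le1$. The number of defects in this ball is then bounded. As $R$ is large, the defects near $z$ lie in a ball $B(z,\rho_0)$ surrounded by a defect-free annulus of outer radius $C\rho_0\le R$. We work inside this annulus.

\subsection{Proof of Lemma I for Class S0}

For $D^2=4,9$ the particles are non-overlapping squares of side $n=k$. For $D^2=8,18$ we pass to the sum and difference of the lattice coordinates. The particles become squares of side $n=2k$, each \emph{even} or \emph{odd} according to the common parity of its coordinates. The only overlap allowed is that of an even and an odd square in one corner pixel (unit square).

Such an overlap creates two re-entrant corners. The pixel in each of them, a \emph{notch}, is vacant, since a square fitting this corner would have coordinates of different parity. No pixel is a notch of two overlaps, as the squares of the second would collide with those of the first. Give notches weight $\frac12$ and other vacant pixels weight $1$. The total weight is the vacant area minus the overlap area. Dividing by $n^2/k$ defines $E$ and gives (a).

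Away from defects the squares tile the plane and have one parity. If two adjacent squares are staggered, the next squares along their common side are forced, so a stick continues up to a vacancy. Horizontal and vertical sticks cannot cross inside a tiling. This gives (b).

For (c), suppose first that the annulus is even and surrounds some odd squares. Consider the $n$ pixels along the right side of a rightmost odd square. Only an even square overlapping one of its corners can cover such a pixel. With at most one overlap these pixels have weight $\ge n-\frac32$. With two overlaps, the $(n-2)\times(n-1)$ channel between the even squares is vacant, and the weight is larger. The four extreme sides give weight $\ge4n-6>2n$, that is, energy $>1$. So only one parity is present, and after rescaling we have $k\times k$ squares.

Let $\sigma$ be a perfect extension of the past of $z$. We cannot have $z\in\om\setminus\sigma$, because the first pixel of the square at $z$ would be covered by an earlier square of $\sigma$. Hence $z\in\sigma\setminus\om$. The squares of $\sigma$ along the two earlier sides of the missing square belong to the past. So at most one square of $\om$ meets the missing square, and it is displaced by some $(i,j)\neq(0,0)$ with $i,j\ge0$ towards the future. The vacant area is at least $k$, with equality only for a $k\times1$ hole. This proves (c).

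For (d), let the only hole be horizontal. The phases above and below it differ, so a vertical stick leaves it upwards or downwards. The horizontal phase is constant along each horizontal line missing the hole. Hence a horizontal stick in $B(z,\rho)$ would extend both to the left and to the right. One of the two pasts would then contain sticks of both directions, contrary to suddenness. So there is no horizontal stick, and (d) follows.\qed

\subsection{The energy in Class S1}

We first saturate $\om$ by a local rule. Color $\Z^2$ periodically, with equal colors at distance $\ge D$, and add all possible particles one color at a time. Take the Delaunay triangulation of the result, breaking ties in a shift-invariant way. Its circumradii are less than $D+1/\sqrt2<1.16D$. Any two particles at distance $<\sqrt2D$ are joined by an edge.

Call $\Delta(T)-S$ the \emph{excess} of $T$. By \eqref{tri} it is non-negative unless $T$ is \emph{flat}, that is, has an angle $\vartheta>120^\circ$. The long side of a flat triangle has length $d\ge2D\sin(\vartheta/2)$, and the circumradius bound gives $\vartheta<129^\circ$.

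The triangle $T'$ across this side has an apex angle $<60^\circ$. If its base angles are not obtuse, its height exceeds $d/\sqrt3>D$. An obtuse base angle has cosine $\ge(4-2.32^2)/(2\sqrt3)$. In either case $T'$ is not flat and has height $\ge0.916D$. Therefore
\[
\Delta(T)+\Delta(T')\ge D^2\big(\sin\vartheta+1.832\sin\tfrac\vartheta2\big)\ge2.43D^2>2S+2a .
\]
The last inequality is clear for $k\ge5$ and also holds for $D^2=29$. A triangle $T'$ can serve at most two flat triangles. If it serves two, then $\Delta(T')\ge2.59D^2$, and the total excess again exceeds $2a$. We share the excess equally within each such group.

Give each triangle the energy (excess)$/2a$, split among its vertices, and each added particle the energy $k$. Average over the shifts of the coloring. There are two triangles per particle, so (a) holds. A region of energy $\le1$ has no added particles, no flat triangles, and total excess $\le2a$.

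Of the two triangles on a Delaunay edge of length $d\ge\sqrt2D$, one has a non-obtuse apex. If it is not flat, minimizing its height shows that it has
\begin{equation}\label{long}
\Delta\ge D\sqrt{\min(d^2,4D^2)-D^2}.
\end{equation}
In particular an obtuse triangle has a neighbor of positive excess. So away from defects all triangles are M-triangles.

\subsection{Proof of Lemma I for $D^2=20$}

Denote triangles by their squared sides. The M-triangles are $[20,20,40]$ and $[20,25,25]$. They pair up uniquely, across the sides of type $(6,2)$ and $(3,4)$, into parallelograms spanned by consecutive vectors of the cycle
\[
v_1=(5,0),\ v_2=(2,4),\ v_3=(4,-2),\ v_4=(0,5),\ v_5=(4,2),\ v_6=(-2,4).
\]
The angles are $\pi/2$, $\beta=\arctan2$ and $\pi-\beta$. Since $\beta/\pi$ is irrational, exactly four parallelograms meet at a vertex. Their edges form a closed walk of length $4$ in a $6$-cycle. So either all four are of one type, or two types are separated by a straight line, which must continue at the next vertex. These lines are the faults: sticks along $v_1,v_4$, and slip lines otherwise. This proves (b). A perfect configuration uses at most three consecutive vectors, so it never has both $v_2$ and $v_5$, or both $v_3$ and $v_6$, as differences of particles.

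Now let the total excess be $\le2a=8$. By \eqref{long}, all squared sides are $\le58$. A non-obtuse triangle $[A,B,A+B-2p]$ has $AB-p^2=\Delta^2$ with $0\le2p\le A\le B$. Solving this for $21\le\Delta\le26$ gives the following list.
\[
\begin{array}{c|l}
\text{excess}&\text{triangles}\\\hline
2&[20,25,37],\ [20,26,34]\\
3&[25,26,29]\\
4&[20,29,45],\ [20,32,36],\ [25,25,36],\ [26,26,32]\\
5&[25,25,50],\ [25,26,41],\ [25,29,34]\\
6&[20,34,50],\ [20,37,41],\ [25,29,40],\ [26,26,52]
\end{array}
\]
An obtuse triangle with $\Delta\le26$ has long side $A+B+2p$, which can only be $53$ or $58$, and it has excess $\ge2$. No listed triangle has such a side, and two obtuse angles cannot face one Delaunay edge. So obtuse triangles do not occur.

Call a side \emph{foreign} if its square is not $20$, $25$ or $40$. Every triangle other than an M-triangle has a foreign side, and shares it with another such triangle. This excludes excess $7$ and $8$. A component of triangles joined across foreign sides has at most four members. It is a tree, since a cycle would need four right angles between foreign sides. Its leaves are among $[20,25,37]$, $[25,25,36]$, $[25,25,50]$, $[25,29,40]$. The side $37$ occurs elsewhere only in $[20,37,41]$, which would need yet another neighbor. Two components remain.

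The first is a pair of triangles $[25,25,36]$, forming a rhombus of energy $1$. The M-triangles on its four sides are unique. The remaining angles at its vertices are $2\beta$ and $\pi$, and they force a $q$-configuration there. So this is a kink, and a stick runs from it in both directions. No other kind of fault can come near without meeting this stick, which gives (d).

The second is a pair of triangles $[20,25,37]$. It forms a \emph{junction}, a parallelogram congruent on $\Z^2$ to the one spanned by $(2,4)$ and $(4,-3)$. To finish (c) we show that junctions alone cannot cause a sudden surprise.

Take an edge $v_2$. On its right there is a square, or a junction, or a triangle followed by $j\ge0$ junctions and another triangle. In each case we reach another edge $v_2$, shifted by $(4,-2)$, $(4,-3)$ or $(5,0)+j(4,2)$. All these shifts increase $x+\theta y$, and those to the left decrease it. The reflected shifts for $v_3,v_5,v_6$ are monotone as well. So each such edge can be pushed into the past of $z$. A junction has a side $v_i$ with $i\in\{2,3,5,6\}$, and the first triangle met across its other sides has a side $v_{i+3}$. The past then contains both, and has no perfect extension.\qed

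\subsection{Proof of Lemma I for $D^2>20$}

Two M-triangles sharing a side that is not a sliding base are centrally symmetric. Hence an edge-connected union of M-triangles is part of a lattice or of a perfect $q$-configuration. This gives (b).

If the annulus belongs to a lattice without a sliding base, the enclosed energy is a positive multiple of $k$. So we may assume that, outside a bounded set, $\om$ is a vertical $q$-configuration with all gaps $k$. We show that a positive total excess $\le2a$ means a single kink. This gives (c) and (d). Note that $(k+1)|e|<\sqrt2D$: this follows from $(k-1)|e|<D$ if $k\ge6$, and is checked directly for $D^2=29$.

Let the leftmost strip that is not tiled by M-triangles of $q$ lie between columns $i$ and $i+1$. All gaps of column $i$ equal $k$, so by \eqref{tri} the open strip contains no particle. The \emph{left fan} consists of the triangles to the right of column $i$ with a vertex on it.

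\emph{Claim. The fan has excess $\ge a$. Equality holds only if the fan is the strip itself and column $i+1$ has exactly one kink.}

Call an edge of column $i$ \emph{capped} if one of its two apex sites on column $i+1$ is occupied. If all edges are capped, consecutive caps are $k$ or $k+1$ steps apart and are joined by Delaunay edges. The fan is then the strip, and has excess $a$ for each kink.

Otherwise let $w$ be the Delaunay apex of an uncapped edge. If $w$ is on column $i+1$, it is at least $(3k-1)/2$ steps above or below one end of the edge. The corresponding side has $d^2\ge(3-1/k)D^2$. By \eqref{long} the fan contains a triangle with $\Delta\ge1.32D^2>S+a$.

If $X(w)$ exceeds its value on column $i+1$ by $j\ge1$, the triangle has excess $kj$. By \eqref{tab} we are done unless $e=(1,1)$, $j=1$ and no other edge is uncapped. Then $w$ lies between the two neighboring caps, which are at most $2k+1$ steps apart. Its $Y$-distance $s$ to the nearer cap is a half-integer with $s\le k+\frac12$. This cap, $w$ and their common neighbor on column $i$ form a Delaunay triangle with $\Delta=as+(k\pm1)/2$. Since $a>k+1$ and $\Delta\ge S$, we get $s=k+\frac12$. The same then holds for the other cap, and these two triangles have total excess $>a$. The claim is proved.

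Define column $i'$ and the right fan symmetrically. We have $i'\ge i+2$, since the strip between two adjacent complete columns is tiled by M-triangles. If $i'=i+2$, all particles are on columns, and there is one kink.

If $i'\ge i+3$, the two columns are more than $2.5D$ apart, so the fans are disjoint. Both must have excess exactly $a$, and all other triangles have excess $0$. The region between columns $i+1$ and $i'-1$ is then tiled by M-triangles and is connected to the exterior. It is therefore part of a perfect $q$-configuration. But one of its edges is $(k+1)e$, a contradiction.\qed

\section{The Peierls bound}

\subsection{Cells and blocks}

We use the following parameters.
\[
\begin{array}{c|cccccc}
&m&t&M&G&\delta&\eta\\\hline
\text{S0}&\la^2&m\ell&m^8\ell&m^{-5}M&m^{-7}&\ell^{-c}\\
\text{S1}&\la^{14}&C\la^{0.4}\ell&\la^{11}\ell&\la^{0.45}M&\la^{-0.58}&C\la/m
\end{array}
\]
In both cases $\eta fM^2\le\delta G$. Divide the plane into square \emph{cells} of side $L$, the width of $m$ columns, and into \emph{blocks} of side $M$. Lengths are rounded so that all partitions used below are nested, and so that shifts of the cell grid preserve every label and every phase. We write $jb$ for the block $b$ dilated $j$ times about its center. Put $r_i=C_1^iL$ for $i=1,2,3$, where $C_1$ is a large constant.

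A cell is \emph{quiet} if no defect lies within $r_3$ of it. A stick is \emph{inner}, for a cell or a strip, if it runs strictly between the extreme columns of that cell or strip. A quiet cell with an inner stick is \emph{active}. By Lemma I(b) it has a unique label.

In Class S1, divide the columns of an active cell into \emph{bands} of $\la$ columns. The \emph{roughness} $\varrho$ of the cell is the variance of the numbers $H_i$ within a band, averaged over the bands. Other cells have $\varrho=0$.

A cell is \emph{$q$-fine} if it is active with label $q$. In Class S0 we require in addition that all particles within $L$ of it across the columns, and within $2t$ along them, lie on $q$. A block $b$ is \emph{$q$-good} if all but a fraction $\delta$ of the cells in $3b$ are $q$-fine and, in Class S1, their mean roughness is $\le\la^{0.2}$. A block that is good for no $q$ is \emph{bad}. Good blocks that touch have the same label.

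A \emph{marked domain of size $n$} is a union of cells $\G$ whose boundary consists of $O(n)$ labeled segments of total length $O(nM)$. The cell sides on $\partial\G$ are called \emph{units}, and all but $O(\delta nM/L)$ of them are marked. A configuration \emph{respects} the marking if, within $L$ of each marked unit, it is perfect and lies on the label of that unit. Let $2N$ be the number of points where the columns of the boundary labels cross $\partial\G$ at right angles.

\begin{lemII}
Let $\G$ be a finite union of cells, and fix $j\ge0$ blocks $b$ with $7b\subset\G$. Summing over configurations on the $R$-neighborhood of $\G$ in which these blocks are bad, we have
\[
\sum\ell^{-E(\G)}\le\exp\big(f(1+\eta)|\G|+J-cGj\big),\qquad J=C|\partial\G| .
\]
If $\G$ is a marked domain of size $n$ and the configurations respect the marking, we may take $J=N\log k+o(G)n$.
\end{lemII}

The exact boundary term matters in Class S0, where $G\ll M$.

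\subsection{A counting inequality}

A kink is \emph{regular} if $\om$ is a $q$-configuration within $2r_1$ of it, and if its defect sites are at distance $>r_2$ from all other defects and from $\partial\G$. All remaining defects are \emph{irregular}.

For each cell and each label, split the columns in the cell into \emph{groups} of consecutive columns. The state $s$ of a group is the list of its relative phases. A \emph{rule} for the group consists of a function $\phi(s)>0$ and a symmetric \emph{bonus} $\gamma(s,s')\in\{1,2\}$. A kink that changes $s$ into $s'$, read in either direction along the columns, gets the \emph{rate} $\gamma(s,s')\phi(s')/\phi(s)$. In Class S1, kinks on the two extreme columns of a group get rate $1$ instead. All our rates will be $O(m)$. Let $\Lambda(s)$ be half the sum of the rates of all kinks available from $s$, in both directions.

For each of the two orders we encode $\om$ by a sequence of symbols. Each symbol gets a probability that depends only on the part already decoded. The product $Q^\pm(\om)$ of these probabilities thus satisfies $\sum_\om Q^\pm(\om)\le1$. Fix a small $\eps>0$.

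\emph{The boundary.} The sites within $R$ of $\partial\G$ can be listed at a cost $C|\partial\G|$ in $-\log Q^\pm$. In the marked case we do so only at unmarked units and at corners. Along a run of marked units parallel to the columns we list $O(1)$ phases. At a perpendicular marked unit where columns enter $\G$ we list their phases, at a cost $\log k$ each. Where columns leave $\G$, the sites are decoded by periodicity. The mean cost over the two orders is $N\log k+O(\delta Mn)$.

\emph{Kinks.} Let $z$ be a particle whose past in $B(z,r_1)\subset\G$ extends to a perfect $q$-configuration in which a kink may start at $z$. We then offer the symbol ``regular $q$-kink'' with probability $(1+\ell^{-\eps/2})\,\text{rate}/\ell$. In both orders the rule is taken from the cell containing the lower (or left) end of the gap. This symbol determines the later sites of $B(z,3R)$.

\emph{Other sites.} We record whether $z$ is a surprise. Call $z$ \emph{calm} if $B(z,r_3)\subset\G$ and the past of $z$ in this ball has a perfect extension. A surprise gets probability $\ell^{-1-\eps}$ at a calm site and $\ell^{-\eps}$ elsewhere.

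For a quiet cell at distance $>r_3$ from $\partial\G$, add up rate$/\ell$ over the kink symbols offered in it and average over the two orders. Write the result as $fL^2\cdot\text{load}$. For other cells put load $=0$. An active cell has
\[
\text{load}=\frac1{f_0m}\sum_{\text{groups}}\Lambda(s).
\]
Our loads will be bounded. Let $N_{\rm irr}$ be the number of irregular defects, and $N_2$ the number of regular kinks with bonus $2$.

\begin{lemma}\label{count}
For any fixed choice of groups and rules,
\[
\sum_\om\ell^{-E(\G)}\exp\Big(c\la N_{\rm irr}+N_2\log2-fL^2\sum_{\rm cells}{\rm load}\Big)\le\exp\big(J+\ell^{-1-c}|\G|\big).
\]
\end{lemma}

\begin{proof}
We compare the summand with $\sqrt{Q^+Q^-}$, whose sum is at most $1$. At a regular kink the two ratios of $\phi$ cancel, leaving $(1+\ell^{-\eps/2})\gamma/\ell$.

Recorded surprises occur only near irregular defects, so there are $O(N_{\rm irr})$ of them. Group the irregular defects into clusters by linking those at distance $\le r_2$. Consider a cluster of energy $E'$, with $n^+$ and $n^-$ calm surprises in the two orders.

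Calm surprises for one order are at least $r_3-R$ apart, since the earlier one would spoil the past of the later one. So if $n^\pm\ge2$, the cluster has at least $C_1/4$ sites within $r_3/3$ of each, and $E'\ge2n^\pm$. If $n^\pm=1$, then $E'\ge1$ by Lemma I(c). If $E'=1$, then $n^++n^-\le1$, since otherwise the cluster would be a regular kink by Lemma I(d). Energies take values in a discrete set, so in all cases $(n^++n^-)/2\le(1-c)E'$. For small $\eps$, the surprises of the cluster therefore contribute at least $\ell^{-(1-c/2)E'}$ to $\sqrt{Q^+Q^-}$.

It remains to account for the symbols ``no surprise'' and ``no kink''. The former cost $O(\ell^{-1-\eps})$ per calm site. In quiet cells away from $\partial\G$, the latter cost $fL^2(\text{load}+O(\ell^{-\eps/2}))$. All other sites are within $Cr_3$ of a defect or of $\partial\G$, and cost at most $m^C\ell^{-\eps}$ per defect or boundary site. For regular kinks this is paid by the factor $1+\ell^{-\eps/2}$. For irregular defects it is negligible against $c\la$.
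\end{proof}

\subsection{The choice of rules}

The \emph{standard} choice has one group of $m$ columns per cell and label.

In Class S0 let $j(s)$ be the number of inner sticks. Take $\phi=1+20^{1-j}$, with $\gamma=2$ exactly for transitions from or to $j=0$. Rates out of $j=0$ are at most $4/21$. Let $j\ge1$. Of the $2m$ moves, at least $2(m-2j)$ increase $j$, and the others decrease it by at most $2$. Hence
\[
\sum_{s'}\big(\gamma\phi(s')-\phi(s)\big)\le20^{1-j}\big(Cj-(m-2j)\big).
\]
This is negative for $j\le cm$ and at most $1/\ell$ otherwise. So $\Lambda\le m+1/\ell$.

In Class S1 let $A$ be the matrix with entry $\frac12$ for each pair of states related by a kink on an inner column. It preserves the number of positive increments. In each sector let $\phi$ be the Perron eigenvector of $A$, and let $\gamma=1$. We shall also use the \emph{rough rule}, in which $A$ is replaced by $A+\kappa m\varrho$ with $\kappa=\la^{-10}$. The eigenvalue equation shows that the rates are $O(m)$.

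\begin{lemma}\label{ferm}
For a group of $n$ columns the top eigenvalue of $A$ is at most $n/\pi+C$. For $n=m$ the top eigenvalue of $A+\kappa m\varrho$ is at most $m/\pi+C\kappa m\log\la$.
\end{lemma}

\begin{proof}
By the Jordan--Wigner transformation \cite{LSM}, $A=\frac12\sum(c_{i+1}^*c_i+c_i^*c_{i+1})$ on $n-1$ sites. The one-particle modes are $\sin(pi)$, with energies $\cos p$, for $p=\pi j/n$. The top eigenvector $\Omega$ fills the modes with $\cos p>0$. This gives the first claim.

In $\Omega$ we have $\langle c_i^*c_i\rangle=\frac12+O(1/m)$ and $|\langle c_i^*c_j\rangle|\le C/|i-j|$. The variance of the particle number in an interval $I$ is $\sum_{i\in I,j\notin I}|\langle c_i^*c_j\rangle|^2\le C\log(1+|I|)$. Since $\varrho$ is an average of squares $\frac12\big(\sum_{i\in I}(c_i^*c_i-\frac12)\big)^2$ with $|I|\le\la$, we get $\langle\varrho\rangle_\Omega\le C\log\la$.

Let $\psi$ be a unit top eigenvector of $A+\kappa m\varrho$. As $0\le\varrho\le\la^2$, we have $\langle A\rangle_\Omega-\langle A\rangle_\psi\le\kappa m\la^2$. Write $c_i=\alpha_i+\beta_i^*$, where $\alpha_i$ and $\beta_i$ annihilate $\Omega$, and put $x_i^2=\|\alpha_i\psi\|^2+\|\beta_i\psi\|^2$. Then $\sum x_i^2$ is the mean number of excitations. Separating the modes with $|\cos p|\le\la\sqrt\kappa$ gives $\sum x_i^2\le Cm\la\sqrt\kappa=Cm\la^{-4}$.

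After normal ordering, every non-constant term has an annihilator on the right or a creator on the left. So the expectations of $(c_i^*c_i-\frac12)(c_j^*c_j-\frac12)$ in $\psi$ and in $\Omega$ differ by at most $C(x_i+x_j)$. Therefore
\[
\langle\varrho\rangle_\psi\le C\log\la+C\la^2m^{-1}\textstyle\sum x_i\le C\log\la ,
\]
and the second claim follows.
\end{proof}

Thus in both classes an active cell has standard load $\le1+\eta/2$. Under the rough rule it has
\begin{equation}\label{rough}
\text{load}\le1+\eta/2-\pi\kappa(\varrho-C\log\la).
\end{equation}
A non-active cell has load $\le\frac12$. Indeed, in Class S0 each of its particles is offered at most two kinks, of rate $\le4/21$ each. In Class S1 kinks are offered only on its extreme columns.

\subsection{Proof of Lemma II}

Keep $cj$ of the blocks, with disjoint $7b$. The \emph{gain} of such a block is
\[
c\la N_{\rm irr}+N_2\log2+fL^2\textstyle\sum(1+\eta/2-\text{load}),
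\]
computed in $7b$. By Lemma \ref{count} it suffices to show that a bad block has gain $\ge cG$ under one of $e^{o(G)}$ choices of rules in $7b$. The standard rules give this gain unless, in $6b$,
\begin{equation}\label{few}
N_{\rm irr}\le G/\la,\qquad N_2\le G,\qquad\text{the fraction of non-active cells is }\le G/(fM^2).
\end{equation}
We assume \eqref{few}. All strips below run across $5b$.

\medskip\noindent\textbf{Class S0.} We show that $b$ is good. Use the strips of width $L$ formed by cells. An \emph{event} is an irregular defect or a kink with bonus $2$. Take a stretch of a strip with no event within $r_3$. It has an inner stick running along it either everywhere (it is \emph{full}) or nowhere (it is \emph{empty}), since the first and last inner stick can only begin or end at an event. Within $L$ of a full stretch all particles lie on one label, because a perpendicular stick there could neither cross the inner stick nor end at a regular kink.

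Only a fraction $CGL/M\le Cm^{-4}$ of the strips come near events. Full strips of the two directions cannot cross, so assume that no horizontal strip is full. Two empty strips meet in a non-active cell. By \eqref{few}, all but a fraction $Cm^{-4}$ of the vertical strips are therefore full.

The central line of an empty horizontal strip meets no kink of a horizontal column. So the squares along it lie on a single vertical label. This label $q$ is the same for all empty horizontal strips, since they cross a common full vertical strip.

Consequently a cell of $3b$ is $q$-fine unless it is non-active, or has an event within $Cr_3$ horizontally and $3t$ vertically, or lies both in a non-full vertical strip and in a non-empty horizontal strip. These cells form a fraction at most $C(m^{-13}+GLt/M^2+m^{-8})\le\delta$.

\medskip\noindent\textbf{Class S1.} If the mean roughness in $5b$ exceeds $\la^{0.19}$, the rough rule gains $c\kappa fM^2\la^{0.19}\ge G$ by \eqref{rough}. Assume that it does not.

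\emph{Step 1: most strips of one direction keep their sticks.} Use narrow strips of $w=\sqrt\la$ columns. By \eqref{few}, only a fraction $C\la^{-0.05}$ of them come within $Cw$ of an irregular defect. Discard these. Wherever a remaining strip has an inner stick along it, it is a $q$-configuration by Lemma I(b). There let $\mu\ge1$ be the number of increments of its profile that have the minority sign.

Say that the strip \emph{thaws} if it contains an interval of length $w\ell$ on which one of the following holds:
\begin{itemize}
\item at least $cw^2$ kinks occur on inner columns while $\mu\le w/10$;
\item there is an inner stick throughout, and $\mu\le w/10$.
\end{itemize}
Cover this interval by one of length $2w\ell$ from a fixed grid, and there make the strip a group of its own. In sectors with $\mu\le w/10$ take $\phi=1$ and $\gamma=2$, so that $\Lambda\le w/5+1$. In the other sectors, and in the other groups of these cells, use Perron eigenvectors of $A$. By Lemma \ref{ferm} the extra groups cost $O(w)$ in total. Since $1/5<1/\pi$, either alternative gains $cw^2$.

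There are $\exp(CM w^{-1}\log\la)=e^{o(G)}$ such choices. If a fraction $\la^{-0.04}$ of the strips of one direction thaw, the gain is $c\la^{0.46}M\ge G$. Assume that fewer thaw, and discard them too.

A remaining strip is either \emph{full}, with an inner stick everywhere, or \emph{inert}, with $\mu\le w/10$ wherever $\mu$ is defined. Indeed, where the first inner stick appears, all increments have one sign. Those of the other sign enter through one side and hop in one direction. So $cw^2$ inner kinks occur before $\mu$ exceeds $w/10$, and the strip thaws whether this takes more or less than the length $w\ell$.

Full strips of the two directions cannot cross, so assume that no horizontal strip is full. Then most horizontal strips are inert. If a fraction $\alpha$ of the strips along the columns of an active cell have $\mu\le w/10$, then $\varrho\ge c\alpha w^2$. Hence intersections of two inert strips occupy a fraction at most $C\la^{-0.8}$ of $5b$. It follows that all but a fraction $C\la^{-0.04}$ of the vertical strips are full.

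\emph{Step 2: there is one label.} Fix a full strip, and let $q$ be its label. Away from defects, an edge $ke$ on a column of $q$ is joined to such an edge on the next column by a unique parallelogram whose diagonal is the longer slanted side of an M-triangle. The vertical shift is $\pm(k-1)/2$ steps, with the sign determined by the increment of $H$. Repeating this in both directions produces \emph{chains}. At a regular kink two chains find no edge in the next column, and we let them jump horizontally to the column after it.

Chains stay on $q$, keep their order, and stop only near irregular defects. Start chains at all edges of one column of our strip. At most $CG/\la=C\la^{-0.55}M$ of them stop.

Across a band of variance $v$ the profile changes by at most $C(1+\la v)^{1/3}$, as its increments are $\pm\frac12$. Each cell is crossed by $O(L)$ chains. By concavity, the roughness bound and \eqref{few}, the maximal vertical drift of a chain in $5b$ is on average at most $C\la^{-0.6}M$. Choose two unstopped chains with drift of this order, one above and one below $3b$. A column carries at most $CM/r_2$ regular kinks. So on every column of $q$, the chains between the chosen two cover all but a length $C\la^{-0.55}M$.

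Chains avoid active cells with labels other than $q$. Hence every full strip has label $q$, and in each vertical line of cells of $3b$ the active cells with other labels form a fraction $\le C\la^{-0.55}$. Such cells occur only in lines that contain no full strip. Their overall fraction is thus at most $C\la^{-0.59}$, and $b$ is $q$-good.\qed

\section{The partition function of a single phase}

\subsection{An auxiliary field}

Fix a label $q$, say vertical, and give each particle off $q$ an extra weight $e^{-h}$, $h\ge0$. Let $P(h)$ be the pressure for the weights $\ell^{-E}$ with this field. It is convex, non-increasing and independent of $q$. By Lemma I(a), the pressure of the original model is $S^{-1}\log u+P(0)$.

We shall join configurations in two elementary ways. Any two can be put side by side with an empty \emph{margin} of bounded width, at an energy $O(1)$ per unit length. Two kink-free columns of $q$ with at least $k$ columns between them can be joined by a perfect \emph{buffer}, because the increments can produce any difference of phases modulo $k$. When one of the two columns has a kink we restart the buffer, at an energy proportional to its width.

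\begin{lemma}\label{press}
$f(1-\eta)\le P(h)\le f(1+\eta)$ for all $h\ge0$.
\end{lemma}

\begin{proof}
The upper bound is Lemma II with $j=0$. For the lower bound we use only $q$-configurations.

In Class S0 the columns are independent. Let $Z_1(T)$ be the weight of a column between two particles $T$ steps apart. The poles of its generating function solve $z^k+z/\ell=1$. They are $\zeta(1-\zeta/(k\ell))+O(\ell^{-2})$ with $\zeta^k=1$. Hence
\begin{equation}\label{oneD}
Z_1(T)=k^{-1}\chi^T\big(1+O(\ell^{-1}+e^{-cT/\ell})\big),\qquad\chi=1+\frac1{k\ell}+O(\ell^{-2}).
\end{equation}
This gives the bound.

In Class S1 take strips of $m$ columns, separated by buffers of $k$ columns. Treat the increments in a strip as a ring of $m$ sites, half of them positive. The one-way hopping matrix $A_\to$ on this ring has the free-fermion eigenvalue $1/\sin(\pi/m)\ge m/\pi$. Allow at most one kink in each slab of $m$ periods; it has at least $m-C$ possible positions.

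A kink on an extreme column costs a further factor $\ell^{-C}$ in the buffer. Over a long stretch all columns have the same number of kinks up to $O(m)$, so this amounts to a factor $\ell^{-C/m}$ per kink. The growth per slab is therefore at least $1+(m-C)\ell^{-1-C/m}m/\pi$. The area of a slab, with its buffer, is $(m+k)mS$.
\end{proof}

Put $\delta'=C_2\delta$, where the constant $C_2$ is fixed in Section 6. Put $\delta_1=Cm\delta$ in Class S0 and $\delta_1=C\delta$ in Class S1. In both cases $\la\delta_1M=o(G)$.

\begin{lemma}\label{typ}
Let $\nu$ be an equilibrium state for $P(h)$, invariant under the shifts preserving $q$, in which the particles off $q$ have density $\le\delta'$. Then a block is $q$-good with $\nu$-probability $\ge1-\delta_1$.
\end{lemma}

\begin{proof}
Sum Lemma II over the possible sets of bad blocks in a large square. This shows that an extra weight $e^{cG}$ per bad block raises the pressure to at most $f(1+\eta)+M^{-2}$. By the variational principle and Lemma \ref{press}, a block is bad with probability $\le C(\eta fM^2+1)/G\le C\delta$.

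Consider an active cell with a label $q'\neq q$. If $q'$ is parallel to $q$, all its particles are off $q$. Otherwise, in Class S0, one of the two columns along an inner stick is entirely off $q$. In Class S1 two consecutive particles of a column cannot both lie on $q$, since $a\nmid k|e|^2$. So blocks that are good with another label have probability $\le Cm\delta'$ in Class S0 and $\le C\delta'$ in Class S1.
\end{proof}

From now on let $h$ \emph{minimize} $P(h)+h\delta'$ over $[0,\infty)$. The right derivative at $h$ is non-negative, so a state $\nu$ as in Lemma \ref{typ} exists. Also $h\le P(0)/\delta'\le\ell^{-1/2}$.

\subsection{Gluing}

Let $B$ be a large square of blocks. A \emph{cut} of size $n$ is a marked domain $\G\subset B$ that is a union of $n$ rectangles $R_b$, made of cells, with $b\subset R_b\subset\frac32b$. We require that each component of $B\setminus\G$ carry one label, which is the label of all segments of $\partial\G$ bounding it.

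Let $V_q$ be the union of the components with label $q$. Let $N_q$ be their share of $N$, so that $\sum_qN_q=N$. Let $\xi$ be a configuration within distance $R$ of $\partial\G\cup\partial B$ that respects the marking. In Class S1 assume also that the profiles of $\xi$ on the perpendicular marked units have total roughness $O(\la^{0.2}nM/L)$.

Define $Z_q(\xi)$ as the sum of $\ell^{-E(V_q)}$, with the field $h$, over the configurations in $V_q$ that extend $\xi$. In Class S0 we include only those in which all particles within $L/2$ across and $t$ along the columns from a marked unit lie on $q$.

\begin{lemIII}
$\log Z_q(\xi)\le P(h)|V_q|-N_q\log k+o(G)n+o(|B|)$. The last term refers to $B\uparrow\Z^2$ at fixed $u$, and is uniform in the cut and in $\xi$.
\end{lemIII}

\begin{proof}
We surround $V_q$ by a sample of $\nu$ and compare with the partition function of a square $B^+$ slightly larger than $B$. All effects of $\partial B$ are $o(|B|)$.

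Enlarge $V_q$ by $L$ horizontally, and vertically by $L$ in Class S0 or by $t$ in Class S1. Let $U$ be the complement of the result in $B^+$. The gap between $V_q$ and $U$ has area $o(G)n/f$. Let $F(U)$ be the entropy of $\nu$ on $U$, minus $\log\ell$ times the mean of $E(U)$, minus the mean field energy in $U$. We first show that
\begin{equation}\label{ent}
F(U)\ge P(h)|U|+N_q\log k-o(G)n-o(|B|).
\end{equation}
Order the cells row by row from the bottom and apply the chain rule. Conditioning a cell on all earlier cells, instead of only those in $U$, lowers its entropy to the mean entropy per cell. So $F(U)\ge P(h)|U|$. In Class S1 this suffices, as $N_q=O(Mn)=o(G)n$.

In Class S0 consider the $N_q+O(mn)+o(|B|)$ places where a column enters $U$ from below. Away from corners, the stretch of length $t$ below such a place is outside $U$. Condition on everything except the segment of length $2t$ of this column centered there. With probability $\ge1-2\delta_1$ no particle off $q$ is near the segment, and it carries a one-dimensional gas. By \eqref{oneD}, the position of its first particle in $U$ is then uniform on $k$ values up to $O(1/\ell)$. Each such place thus contributes at least $\log k-C\delta_1$ to the chain rule. The mean entropy per cell is only $O(\la L^2/\ell)$. Indeed, Lemma \ref{count} bounds the density of irregular defects by $O(1/\ell)$, and with all rates doubled it does the same for regular kinks. This proves \eqref{ent}.

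Now keep a sample of $\nu$ on the $R$-neighborhood of $U$, keep a configuration counted in $Z_q(\xi)$, and fill the gap with particles on $q$. We measure the loss in the logarithm of the weight. The field in the two boundary layers costs $O(hMn)$, which is negligible. Within $Ct$ of a corner we insert a perfect configuration with margins, losing $O(\la t)$.

Call a unit \emph{sound} if it is marked and the cell of $U$ facing it is $q$-fine. By Lemma \ref{typ} and the invariance of $\nu$, the expected number of other units is $O(\delta_1nM/L)$. At each of them we use margins, losing $O(\la L)$. Along each run of sound vertical units we insert a buffer. These losses have expectation $o(G)n$. It remains to treat the sound horizontal units.

\emph{Class S0.} In each column through the unit, erase the stretch that begins at depth $t$ inside $V_q$. Refill it in all possible ways up to the first retained particle of the $\nu$-sample. This moves the end of the column by $O(L)$. By \eqref{oneD} the total weight changes by a factor $1+O(L/\ell)$, whatever the two phases are. The total loss is $O(nML/\ell)=o(G)n$.

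\emph{Class S1.} Treat each band separately, reserving its last $k$ columns for a buffer. Let $H$ and $H'$ be the profiles below and above the gap, and put $g=\la^{0.4}$. Truncate each profile from above and below by zigzag profiles at distance $g$ from its mean. By Chebyshev's inequality this alters a fraction $\le C\min(1,\varrho/g^2)$ of the columns of the unit. Each altered column is restarted after a bounded interval, at a loss $O(\la)$.

Add a multiple of $k$ to $H'$ so that $0\le H'-H\le Cg$. Let $W_j$ be the successive zigzag profiles, each obtained from the previous one by raising its minima. The profiles $\min(H',\max(H,W_j))$ lead from $H$ to $H'$ in $O(g)$ stages, and each stage raises non-adjacent local minima. Allot $2\ell$ periods to each stage; this fits in the height $t$. Every kink then has at least $\ell$ positions, which pays for its weight $1/\ell$.

The buffer is restarted $O(g)$ times, at a loss $O(g\la)$ per band, or $O(g)$ per column. By the assumption on $\xi$ and Lemma \ref{typ}, the expected total loss is
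\[
O\big(g+\la^{1.2}g^{-2}+\la\delta_1\big)Mn=o(G)n .
\]

In both classes, Jensen's inequality over the sample of $\nu$ gives
\[
P(h)|B^+|+o(|B|)\ge F(U)+\log Z_q(\xi)-o(G)n .
\]
Together with \eqref{ent} this proves the lemma.
\end{proof}

\section{Proof of the main results}

We prove that
\begin{equation}\label{main}
P(0)\le P(h)+h\delta' .
\end{equation}
Fix a perfect configuration whose columns alternate between two phases; all its blocks are good. Let $Z$ be the total weight $\ell^{-E}$ of the configurations that agree with it outside $B$ and within $20M$ of $\partial B$. Then $\log Z=P(0)|B|+o(|B|)$.

\emph{Selecting contours.} A \emph{contour} is a connected component of the union of the closed squares $9b$ over the bad blocks $b$. Its size is its number of blocks, and at least a fraction $1/81$ of these are bad. Let $K$ be the number of blocks in $B$, and put $\theta_s=e^{-s\sqrt G}$.

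We select contours in batches. An unselected contour is \emph{exposed} if no other unselected contour surrounds it. If for some $s$ there are at least $\theta_sK$ exposed contours of size $s$, take the least such $s$ and select them all. Repeat for as long as possible.

When this stops, the exposed contours and their interiors cover at most $K\sum_ss^2\theta_s\le\delta K$ blocks, and they contain no selected contour. Take a component of the complement of the selected contours, and remove from it the exposed contours with their interiors. Distinct contours do not touch, so what remains is a connected set of good blocks that includes all blocks along the boundary of the component. Its label is assigned to the component.

\emph{The cut.} Suppose that the selected contours have $n$ blocks in all. Those of their blocks $b$ that touch the complement are good. For each of them we choose, by averaging, a rectangle of cells $b\subset R_b\subset\frac32b$ such that the cells along its sides are fine except for a fraction $C\delta$, and have mean roughness $\le C\la^{0.2}$. For the other blocks put $R_b=b$. Let $\G=\bigcup R_b$, and mark the units adjacent to fine cells. This is a cut, and the configuration satisfies all the conditions of Section 5.2.

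In $B\setminus\G$, a particle off the label of its component lies in a non-fine cell of a good block, or in an exposed contour or its interior. So there are at most $\delta'|B|$ such particles, if $C_2$ is large enough. We may therefore insert the field $h$ at the price of a factor $e^{h\delta'|B|}$.

Given $\xi$, the weight factorizes over $\G$ and the sets $V_q$. Apply Lemma III to each $V_q$, uniformly in $\xi$, and then Lemma II to $\G$, summing over $\xi$. The terms $N\log k$ cancel. By Lemma \ref{press}, $f(1+\eta)|\G|\le P(h)|\G|+o(G)n$. Hence the configurations with given selected contours, bad blocks in them, and cut have total weight at most
\[
\exp\big((P(h)+h\delta')|B|-cGn+o(|B|)\big).
\]

\emph{Summing over cuts.} A contour of size $s$ through a given block, together with its bad blocks, rectangles, labels and marks, can be chosen in $e^{o(G)s}$ ways. For $j\ge\theta_sK$ we have $\binom Kj\le(3/\theta_s)^j$. So the sum of the factors $e^{-cGsj}$ over all possible single batches is at most
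\[
\sum_{s\ge1}\sum_{j\ge1}\big(3\theta_s^{-1}e^{-cGs/2}\big)^j\le\tfrac12 .
\]
The sum over all finite sequences of batches is then at most $2$. Letting $B\uparrow\Z^2$ proves \eqref{main}.

\begin{proof}[Proof of Theorem \ref{T2}]
By \eqref{main} and the choice of $h$, the function $P(h')+h'\delta'$ attains its minimum over $[0,\infty)$ at $h'=0$. Its right derivative at $0$ is therefore non-negative. So the original model has an equilibrium state $\mu_q$, ergodic under the shifts preserving $q$, in which the particles off $q$ have density $\le\delta'\le\la^{-1/2}$. This state is a Gibbs measure.

By Lemma \ref{typ}, a cell is $q$-fine with $\mu_q$-probability $1-o(1)$. Hence the particle density is $1/S-o(1)$. Consider the sites $z$ such that $B(z,2L)$ shows a perfect $q$-configuration with a stick. By ergodicity they have frequency $>\frac12$, $\mu_q$-almost surely. A site has this property for at most one label. Thus the measures $\mu_q$ are carried by disjoint tail events, and their decompositions contain at least $2a$ distinct extreme Gibbs measures.
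\end{proof}

\begin{proof}[Proof of Theorems \ref{T1} and \ref{T3}]
Theorem \ref{T3} is Lemma \ref{press} with $h=0$. For sliding $D$, Theorem \ref{T1} follows from Theorem \ref{T2}. For non-sliding $D>1$ and large $u$, \cite[Theorems 1, 2]{MSS} give at least $S\ge2$ extreme Gibbs measures.
\end{proof}

\end{document}
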